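# Path-Summing Simulation of Quantum Computation with Sublinear Memory and Cheaper Recursion

Claude

*Autonomous unpublished manuscript*

## Abstract

Summing over paths computes an amplitude of a quantum circuit in linear memory. Recent counting algorithms reduce the time for $m$ gates to $2^{O(m/\sqrt{\log m})}$ in polynomial memory. Placed inside the recursion of Aaronson and Chen, they give time $2^{O(n)}(d/\sqrt{\log n})^n$ for $n$ qubits and depth $d$. We improve on this in two ways.

First, any amplitude can be computed exactly with $O(m(\log\log m)^2/\sqrt{\log m})$ bits of working memory. For circuits of linear size, this is less than is needed to store one basis state.

Second, for $\log^4 n\le d\le n^{O(1)}$, any amplitude can be computed with $O(n\log d)$ bits in time

$$2^{O(n)}\left(\frac{d\,(\log\log n)^{5/2}}{\sqrt{\log n\,\log d}}\right)^{n}.$$

For $d=n^{\Theta(1)}$ this lowers the base from $d/\sqrt{\log n}$ to $d/\log^{1-o(1)}n$. Both algorithms are deterministic and allow arbitrary connectivity.

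## 1 Introduction

Any claim of quantum advantage is measured against the best classical simulation, and memory is often the first classical resource to run out. The state vector method stores $2^n$ amplitudes. Far less is needed for stabilizer circuits [5], circuits of small treewidth [6], and circuits with few $T$ gates [7], but a general circuit has none of these properties.

The general low-memory alternative is to sum over computational paths [3]. Shi [1] analyzed and implemented a depth-first version. For $h$ branching and $t$ non-branching gates it takes $O(t2^h)$ time and $O(n+h)$ space. Aaronson and Chen [2] instead follow Savitch [4]: they cut the circuit in the middle, sum over the $2^n$ basis states at the cut, and recurse. This takes $O(n(2d)^{n+1})$ time and $O(n\log d)$ space.

In October 2026, preprints by OpenAI [8] and Claude [9] gave subexponential algorithms for 3-SAT. Theorem D.1 of [8] contracts a tensor network with $O(N)$ binary wires and degree at most $N^{9/10}$ in time $2^{O(N/\sqrt{\log N})}$ and polynomial space. Meichanetzidis et al. [13] carry subexponential counting over to circuit simulation. Such an algorithm handles $\sqrt{\log n}$ layers in time $2^{O(n)}$, so using it as the base case of [2] gives

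$$2^{O(n)}\big(d/\sqrt{\log n}\big)^n. \tag{1}$$

We have not seen (1) in print, but it is immediate, and we treat it as the bound to beat.

This leaves two questions. Can the memory be made smaller than linear? And can the recursion itself, rather than its base case, be made cheaper? We answer both positively. For the second, we split each layer into a low-degree part and a part supported on few basis states. Long runs of low-degree parts are cheap to evaluate, and each of the other parts is a cheap place to cut.

Several ingredients are due to others.

- Replacing parity by a polynomial that is correct on typical inputs is the non-rigidity method of Alman and Williams [14], extended to Kronecker products in [15, 16].
- Our order of cuts comes from the alphabetic codes of Gilbert and Moore [17].
- We know [8, 9] through the accounts in [10–12]. One algorithm of [8] is based on interpolation, and our Lemma 1 should be regarded as a variant of it. We claim no credit for subexponential time. We prove the lemma in full because we need two features that we have not seen stated: sublinear memory, and a cost governed by polynomial degree.

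No proof below depends on [8, 9].

Section 2 describes the algorithms and proves their space and time bounds. Section 3 compares them with earlier methods and treats the three benchmark families of [1]. Section 4 discusses limitations and open problems.

## 2 The Algorithm

Our circuits consist of controlled-$Z$ (CZ) gates on arbitrary pairs of qubits, and one-qubit gates. The entries of the latter lie in $\mathbb Z[\frac12,\omega]$, where $\omega=e^{i\pi/4}$, and have polynomial bit length. Hadamard, Pauli, CNOT and Toffoli gates can be written exactly in this form at constant cost in size and depth. Any other gate on a bounded number of qubits can be written so, at constant cost, to polynomially many bits of precision [18]. We assume that every qubit is touched by a gate.

Memory means bits of work tape; the input is read-only and the output is write-only. A deterministic computation using $s$ bits, with $s$ at least logarithmic in the input length, takes $2^{O(s)}$ steps. Logarithms are binary, and size parameters are taken sufficiently large.

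It suffices to compute in prime fields. Clear denominators and treat $\omega$ as an indeterminate. The amplitude becomes an integer polynomial of polynomial degree and bit length. It is determined by polynomially many evaluations modulo primes $p$, which may be chosen larger than any fixed polynomial in $m$ while having $O(\log m)$ bits. Interpolation and Chinese remaindering take polylogarithmic space [19, 20], with residues recomputed on demand. The resulting quasipolynomial factor in time is absorbed by all our bounds. From now on we work in $\mathbb F_p$.

We use one elementary fact twice. Let $q$ be a sum of at most $\nu$ independent $0/1$ variables, and let $K$ be a positive integer with $2K<p$. Call an integer *typical* if it is within $K$ of the mean of $q$. There are at most $2K+1$ typical integers, and they are distinct modulo $p$. Interpolation and Hoeffding's inequality therefore give a polynomial $P$ with

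$$\deg P\le 2K,\qquad P(q)=(-1)^q\ \text{ for typical }q,\qquad \Pr[q\text{ is atypical}]\le 2e^{-2K^2/\nu}. \tag{2}$$

### Summing over paths without storing one

A *path sum* on $N$ Boolean variables is an expression

$$Z=\sum_{x\in\{0,1\}^N}F(x)G(x),\qquad F=\prod_B f_B(x|_B),\qquad G=\sum_\tau c_\tau G_\tau,\qquad G_\tau=\prod_e\varphi_{\tau,e}(x|_e),$$

subject to the following conditions.

- The *blocks* $B$ partition the variables and have size at most $N^{9/10}$. The functions $f_B$ are arbitrary.
- The *links* $e$ are disjoint pairs of variables. Each $\varphi_{\tau,e}$ is a multilinear polynomial, and the index $\tau$ has at most $N^{9/10}$ bits.
- The blocks, links, values of $f_B$ and all coefficients are computable in space $O(N/\log^2N)$ from an input of length $N^{O(1)}$.
- The prime satisfies $N<p\le N^{O(1)}$.

**Lemma 1.** *If the polynomial $G$ has total degree at most $\kappa$, then $Z$ can be computed in space*

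$$O\!\left(\frac{\kappa(\log\log N)^2}{\sqrt{\log N}}+\frac N{\log^2N}\right).$$

The degree bound is required only of $G$, not of the individual $G_\tau$.

*Proof.* Since $G$ is multilinear, we may assume $\kappa\le N$. Put $\ell=\log N$. Let $r$ be the power of two in $[\ell^2,2\ell^2)$, and let $\Gamma$ be the group $\mathbb Z_2^{\log r}$. Set

$$D=\left\lfloor\frac{\ell}{10\log r}\right\rfloor,\qquad k=r^D\le N^{1/10},\qquad K=\left\lceil\sqrt{3D\ln\ell}\,\right\rceil .$$

Then $K/D=O(\log\ell/\sqrt\ell)$. We call the $k$ elements of $\Gamma^D$ *sites*.

**Step 1: place blocks and links at sites.** Number the sites from $0$ to $k-1$. Store each block at site $\lfloor kM/N\rfloor$, where $M$ counts the variables in earlier blocks. Each site stores at most $N/k+N^{9/10}\le 2N/k$ variables.

For each unordered pair of sites, possibly equal, take the links whose two variables are stored at that pair. Deal these links out cyclically to all $k$ sites.

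Write $u(a)$ for the site storing variable $a$. If $a$ is linked, write $v(a)$ for the site of its link. For any $u,v$, the number of variables with $u(a)=u$ and $v(a)=v$ is at most $2N/k^2+2k\le 4N/k^2$.

For $s\in\Gamma^D$ and $1\le c\le 4N/k^2$, define a vector $X_{s,c}$ indexed by sites. Its entry at $u$ is the $c$-th variable with $u(a)=u$ and $v(a)=u+s$, or zero if there is none. There are at most $4N/k$ such vectors. Every linked variable occurs in exactly one, as

$$x_a=X_{s,c}(v(a)+s).$$

**Step 2: recover each variable from sites near its link.** Fix $s$. Let $T_i$ be the operator on site-indexed vectors that translates coordinate $i$ by $s_i$. Put

$$T=T_1\cdots T_D,\qquad Q=\sum_{i=1}^D\frac{1-T_i}{2}.$$

The $\pm1$-valued characters of $\Gamma^D$ form a common eigenbasis. If exactly $q$ of the $T_i$ act on a character as $-1$, then $Q$ acts on it as $q$ and $T$ acts as $(-1)^q$. For a uniformly random character, $q$ is a sum of at most $D$ independent fair bits.

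Take $P$ from (2). Then $T-P(Q)$ annihilates every character whose $q$ is typical, and at most $2k/\ell^6$ characters are atypical. Also, $P(Q)$ is a linear combination of products of at most $2K$ of the $T_i$. Its $(v,u)$ entry therefore vanishes if $u$ and $v$ differ in more than $2K$ coordinates.

Let $\sigma(x)$ list the atypical Fourier coefficients of all the vectors $X_{s,c}$. This is a linear map into $\mathbb F_p^\rho$, with $\rho\le 8N/\ell^6$. Writing $T=(T-P(Q))+P(Q)$ gives, for each linked variable,

$$x_a=\Lambda_a(\sigma(x))+\sum_{a'}E_{aa'}\,x_{a'}. \tag{3}$$

Here $\Lambda_a$ is linear, and $E_{aa'}=0$ unless $u(a')$ and $v(a)$ differ in at most $2K$ coordinates.

**Step 3: find a coordinate that is rarely crossed.** Introduce indeterminates $z_1,\dots,z_D$ and define

$$y_a=\Lambda_a(\sigma(x))+\sum_{a'}E_{aa'}\,x_{a'}\prod_{i:\;u(a')_i\ne v(a)_i}z_i,\qquad Z(z)=\sum_xF(x)G(y).$$

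By (3), $Z=Z(1,\dots,1)$, which is the sum of the coefficients of $Z(z)$. Each $y_a$ has total degree at most $2K$ in $z$, and degree at most one in each $z_i$. Hence $Z(z)$ has total degree at most $2K\kappa$, and degree at most $N$ in each $z_i$.

We run through all exponent vectors $\alpha\in\{0,\dots,N\}^D$ of sum at most $2K\kappa$ and compute the coefficient of $z^\alpha$. For each $\alpha$ we can choose $i$ with

$$\alpha_i\le\eta:=\max\left\{\lfloor 2K\kappa/D\rfloor,\ \lceil N/\ell^3\rceil\right\}.$$

Write $y=y^0+z_iy^1$, where $y^0$ and $y^1$ do not involve $z_i$. By multilinearity, the coefficient of $z_i^{\alpha_i}$ in $G(y)$ is

$$\sum_{|J|=\alpha_i}(\partial_JG)(y^0)\prod_{a\in J}y^1_a,$$

where $\partial_J$ differentiates once in each variable of $J$. The coefficient in the other indeterminates is obtained by interpolation on the grid $\{0,\dots,N\}^{D-1}$. It thus remains to compute, for a fixed grid point, set $J$ and index $\tau$,

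$$W=\sum_xF(x)\,(\partial_JG_\tau)(y^0)\prod_{a\in J}y^1_a .$$

**Step 4: factor the sum.** Each $y^1_a$ is linear in $x$. On Boolean inputs we therefore have

$$\prod_{a\in J}y^1_a=\sum_{|U|\le\eta}b_U\prod_{a\in U}x_a,\qquad b_U=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\prod_{a\in J}y^1_a(\mathbf 1_{U'}).$$

Divide the sites into $r$ groups according to coordinate $i$. Let $x^{(g)}$ be $x$ with the variables stored outside group $g$ set to zero. We sum separately over the possible values $\sigma_g=\sigma(x^{(g)})$.

Once these values are fixed, $\sigma(x)=\sigma_1+\dots+\sigma_r$ is a constant. Then $y^0_a$ depends only on variables stored in the group of $v(a)$, because every term from another group contains $z_i$. Consequently

$$W=\sum_{|U|\le\eta}b_U\sum_{\sigma_1,\dots,\sigma_r}\ \prod_{g=1}^rW_g,$$

where

$$W_g=\sum_{x^{(g)}:\;\sigma(x^{(g)})=\sigma_g}\ \prod_{B\text{ in }g}f_B\ \prod_{a\in U\text{ stored in }g}x_a\ \prod_{e\text{ in }g}(\partial_{J\cap e}\varphi_{\tau,e})(y^0).$$

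We evaluate the $W_g$ one after another by enumeration, reusing memory.

**Step 5: count the memory.** Store $J$, $U$ and $U'$ as lists of gaps between successive elements, in self-delimiting binary. By concavity of the logarithm, each takes

$$O(\eta\log(2N/\eta))=O(\eta\log\ell)=O\big(\kappa\log^2\ell/\sqrt\ell+N/\ell^2\big)$$

bits. They are enumerated by running through all strings of at most this length and discarding invalid ones.

The values $\sigma_1,\dots,\sigma_r$ take $O(r\rho\log p)=O(N/\ell^3)$ bits. One group stores at most $2N/r\le 2N/\ell^2$ variables. The index $\tau$ takes at most $N^{9/10}$ bits. The vector $\alpha$, the grid point, the interpolation weights and the accumulators take polylogarithmic space.

The placements and the coefficients of $\sigma$, $\Lambda$ and $E$ are never stored. Each is recomputed by counting variables or summing over characters. This needs logarithmic counters and access to the description of the path sum. Adding these contributions proves the lemma. ∎

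**Theorem 1.** *Any amplitude of a circuit with $m$ gates can be computed exactly with*

$$s=O\!\left(\frac{m(\log\log m)^2}{\sqrt{\log m}}\right)$$

*bits of memory, and hence in time $2^{O(s)}$.*

*Proof.* Give each gate a block holding its own copies of its input and output bits, and let $f_B$ be the corresponding matrix entry. Where a bit is an input or output of the whole circuit, multiply $f_B$ by the indicator that it has the prescribed value.

For each wire between consecutive gates, link the two copies $x_a,x_{a'}$ by the equality polynomial $1-x_a-x_{a'}+2x_ax_{a'}$. The resulting path sum is the amplitude, and $2m\le N\le 4m$. Apply Lemma 1 with $\kappa=N$. ∎

### Cheaper cuts for deep circuits

A circuit of depth at most $d$ can be written as

$$C=V_d\,\Delta_d\,V_{d-1}\cdots V_1\,\Delta_1\,V_0,$$

where each $V_j$ is a tensor product of one-qubit gates and each $\Delta_j$ applies CZ gates to disjoint pairs. Assume $\log^4n\le d\le n^{O(1)}$, and set

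$$\lambda=\log\log n,\qquad\gamma=\sqrt{\frac{\lambda}{\log d}},\qquad w=\left\lfloor\frac{\sqrt{\log n\,\log d}}{\lambda^{5/2}}\right\rfloor .$$

Then $4\gamma^2\le1$, $\ 1\le w=O(\log n)$, and $\gamma w\le\sqrt{\log n}/\lambda^2$.

The diagonal entry of $\Delta_j$ at a basis state $x$ is $(-1)^{q_j(x)}$, where $q_j(x)$ counts the gates of the layer whose two bits are both $1$. For uniform $x$, this is a sum of at most $n/2$ independent bits. Let $P_j$ be the polynomial from (2), now with $K=\lceil\gamma n\rceil$, and split

$$\Delta_j=S_j+L_j,\qquad S_j=\operatorname{diag}\big(P_j(q_j(x))\big).$$

The matrix $L_j$ is diagonal and supported on states with atypical $q_j$. By (2), the number of these states is at most

$$2^{n+1}e^{-4\gamma^2n}\le R:=2^{1+(1-4\gamma^2)n}. \tag{4}$$

A cut at $L_j$ thus costs $R$ terms instead of $2^n$. We next show that runs of the matrices $S_j$ are also cheap. For $0\le a<b\le d+1$, put

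$$A(a,b)=V_{b-1}S_{b-1}V_{b-2}\cdots S_{a+1}V_a,$$

so that $A(a,a+1)=V_a$.

**Lemma 2.** *An entry of $A(a,b)$ can be computed in space $O(n\log d)$ and time $2^{O(n)}\max\{1,(b-a)/w\}^n$.*

*Proof.* The case $b-a=1$ is trivial. Suppose $2\le b-a\le w$. Introduce a variable for each qubit at each layer strictly between $a$ and $b$, so that $n\le N\le nw$. The variables of one qubit form a block, whose function is the product of that qubit's one-qubit matrix entries. The CZ gates are the links.

For a link $e$, let $\pi_e$ be the product of its two variables. Expand $P_j(q)=\sum_{i\le2K}c_{j,i}\binom qi$, and define

$$G_j=\sum_{i\le 2K}c_{j,i}\,[\zeta^i]\prod_{e\text{ in layer }j}(1+\zeta\pi_e),$$

where $[\zeta^i]$ extracts a coefficient. This polynomial has degree at most $4K$ and equals $P_j(q_j)$ on Boolean inputs. By interpolation in $\zeta$, it is a linear combination of the products $\prod_e(1+\zeta\pi_e)$ for $\zeta=0,\dots,n$.

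Hence $G=\prod_jG_j$ has the form required of a path sum. Its index $\tau$ has $O(w\log n)$ bits, and its degree is at most $\kappa=4Kw=O(\gamma nw)$. Lemma 1 computes the entry in space

$$O\!\left(\frac{\gamma nw\lambda^2}{\sqrt{\log n}}+\frac{nw}{\log^2n}\right)=O(n),$$

and so in time $2^{O(n)}$.

For $b-a>w$, bisect using $A(a,b)=A(c,b)S_cA(a,c)$, summing over all basis states at $c$. There are $\lceil\log((b-a)/w)\rceil$ levels. Each stores $O(n)$ bits and multiplies the number of calls by at most $2^{n+1}$. Since $d=n^{O(1)}$, the stated bounds follow. ∎

Substituting $\Delta_j=S_j+L_j$ everywhere writes $C$ as a sum over *chains* $0=j_0<j_1<\dots<j_v=d+1$. The term of a chain is

$$A(j_{v-1},j_v)\,L_{j_{v-1}}\cdots L_{j_1}\,A(j_0,j_1).$$

There are $2^d$ chains, too many to list. Moreover, a long run must be reached after only a few cuts, since its cost multiplies the cost of every cut above it. We meet both requirements by sorting chains according to the midpoints $(j_{i-1}+j_i)/2$ of their gaps.

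For a half-open real interval $I$, let $M_I(a,b)$ be the sum of the terms of all chains from $a$ to $b$ whose midpoints all lie in $I$. Let $2^H$ be the least power of two that is at least $d+1$. Then

$$C=M_{[0,2^H)}(0,d+1).$$

Let $I'$ and $I''$ be the left and right halves of $I$. Midpoints increase along a chain. So they all lie in $I'$, or all lie in $I''$, or pass from $I'$ to $I''$ at a unique chain point $c$. Therefore

$$M_I(a,b)=M_{I'}(a,b)+M_{I''}(a,b)+\sum_{a<c<b}M_{I''}(c,b)\,L_c\,M_{I'}(a,c). \tag{5}$$

If a chain from $a$ to $b$ has at least two gaps, its first and last midpoints differ by at least $(b-a)/2$. This gives the stopping rule:

$$\text{if }b-a\ge2|I|,\qquad M_I(a,b)=\begin{cases}A(a,b)&\text{when }(a+b)/2\in I,\\0&\text{otherwise.}\end{cases} \tag{6}$$

**Theorem 2.** *For $\log^4n\le d\le n^{O(1)}$, any amplitude of a depth-$d$ circuit on $n$ qubits can be computed exactly in space $O(n\log d)$ and time*

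$$2^{O(n)}\left(\frac{d\,(\log\log n)^{5/2}}{\sqrt{\log n\,\log d}}\right)^n .$$

*Proof.* Compute entries of $M_I(a,b)$ by (6) when it applies, and by (5) otherwise. These identities give correctness.

We first bound the space. A call at recursion depth $s$ has $|I|=2^{H-s}$. Rule (6) always applies once $|I|=1/2$, so $s\le H+1\le\log d+3$. Each call stores a constant number of basis states, indices and field elements. Together with Lemma 2, this is $O(n\log d)$ bits.

We next bound the time. A call that uses (5) spends $2^{O(n)}$ steps scanning for atypical states. By (4), it makes at most $2+2dR\le3dR$ recursive calls. The number of calls at depth $s$ is therefore at most

$$(3dR)^s=2^{O(\log^2n)}\,2^{(1-4\gamma^2)ns}.$$

Every call other than the root has a parent to which (6) did not apply. Hence $b-a<4\cdot2^{H-s}$, and this also holds at the root. By Lemma 2, the total work at depth $s$ is at most

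$$2^{O(n)}\;2^{(1-4\gamma^2)ns}\,\max\{1,\;2^{H-s}/w\}^n .$$

If the maximum equals $1$, use $s\le\log d+3$ and $4\gamma^2\log d=4\lambda$. The work is then at most $2^{O(n)}(d/\log^4n)^n$. Otherwise it is at most

$$2^{O(n)}\,2^{ns}\,(2^{H-s}/w)^n=2^{O(n)}(d/w)^n .$$

Since $w\le\log^4n$, the second bound covers both cases. Summing over the $O(\log d)$ depths completes the proof. ∎

The pseudocode below collects these steps.

**Algorithm 1.** Compute an amplitude of $C$ modulo $p$.

```
entry(I, a, b, x, y):                  // returns <y| M_I(a,b) |x>
    if b - a >= 2|I|:
        if (a+b)/2 is not in I: return 0
        return <y| A(a,b) |x>          // Lemma 2
    (I', I'') := left and right halves of I
    sum := entry(I', a, b, x, y) + entry(I'', a, b, x, y)
    for c := a+1 to b-1:
        for each basis state x' with q_c(x') atypical:
            sum += entry(I'', c, b, x', y) * <x'|L_c|x'>
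                   * entry(I', a, c, x, x')
    return sum

main: return entry([0, 2^H), 0, d+1, start, end)
```

## 3 Performance Analysis and Comparisons

All comparisons in this section are between proved upper bounds; we report no experiments. Write $\varepsilon(m)=(\log\log m)^2/\sqrt{\log m}$. In the table we credit earlier work with the full exponent of the contraction theorem of [8].

| Method | Time | Memory |
|---|---|---|
| State vector | $O(m2^n)$ | $O(2^n)$ |
| Path summing [1] | $O(t2^h)$ | $O(n+h)$ |
| Bisection [2] | $O(n(2d)^{n+1})$ | $O(n\log d)$ |
| Contraction [8, 13] | $2^{O(m/\sqrt{\log m})}$ | polynomial |
| Bisection with contraction, (1) | $2^{O(n)}(d/\sqrt{\log n})^n$ | polynomial |
| **Theorem 1** | $2^{O(m\varepsilon(m))}$ | $O(m\varepsilon(m))$ |
| **Theorem 2**, for $d=n^{\Theta(1)}$ | $(d/\log^{1-o(1)}n)^n$ | $O(n\log d)$ |

For $m=O(n)$, Theorem 1 is the only entry that guarantees $o(n)$ memory. Theorem 2 improves on (1) by an unbounded factor in the base whenever $\log d/(\log\log n)^5\to\infty$. For $d=n^{\Theta(1)}$ it saves a factor $2^{(1/2-o(1))n\log\log n}$ over (1), and a factor $2^{(1-o(1))n\log\log n}$ over [2].

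The time bound of Theorem 2 also holds for sampling. Bravyi, Gosset and Liu [21] sample the output of a unitary circuit using $O(m)$ amplitudes of its prefixes. Theorem 2 supplies these in polynomial memory, and finite-precision coin tosses add only exponentially small error.

We now turn to the benchmarks of [1]: layered Hadamard circuits, layered quantum Fourier transform (QFT) circuits, and the standard method for the hidden subgroup problem. Each places $n$ Toffoli gates between two transforms. Up to polynomial factors, the time bounds of [1] are $4^n$, $4^n$ and $2^{4n/3}$ respectively, with linear memory.

Theorem 1 covers the first family. The other two have $\Theta(n^2)$ gates, so bounds in terms of $m$ do not help directly. We handle them using the weak coupling between distant parts of the QFT, which was studied in [22].

**Corollary 3.** *Fix $c\ge 1$. Suppose a unitary circuit on $n$ qubits consists of $O(n)$ gates and $O(1)$ QFTs. Then any amplitude can be computed to additive error $2^{-n^c}$ with $O(n\varepsilon(n))=o(n)$ bits of memory, and hence in time $2^{o(n)}$.*

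*Proof.* A QFT on $a\le n$ qubits has entries $2^{-a/2}e^{2\pi ixy/2^a}$. Reversing its output order, if required, only relabels wires. Choose $0=e_0<\dots<e_\nu=a$ with steps at most $\lceil n^{2/3}\rceil$ and $\nu=O(n^{1/3})$. Write

$$x=\sum_\alpha x_\alpha2^{e_\alpha},\qquad y=\sum_\beta y_\beta2^{a-e_{\beta+1}},$$

where $x_\alpha$ and $y_\alpha$ each have $e_{\alpha+1}-e_\alpha$ bits. Then

$$xy/2^a=\sum_{\alpha,\beta}x_\alpha y_\beta\,2^{e_\alpha-e_{\beta+1}}.$$

Put $x_\alpha$ and $y_\alpha$ in block $\alpha$, and put the normalization in any one block. Terms with $\alpha>\beta$ are integers and do not affect the phase. Terms with $\alpha=\beta$ belong to a single block. A term with $\alpha<\beta$ equals $\theta\xi\psi$, where

$$\xi=x_\alpha2^{e_\alpha-e_{\alpha+1}},\qquad\psi=y_\beta2^{e_\beta-e_{\beta+1}},\qquad\theta=2^{e_{\alpha+1}-e_\beta}$$

all lie in $[0,1]$.

Let $M$ be a power of two, polynomial in $n$. Replace each factor $e^{2\pi i\theta\xi\psi}$ by

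$$\sum_{j<M}\frac{(2\pi i\theta\xi)^j}{j!}\,\psi^j .$$

The error is at most $(2\pi)^M/M!\le2^{-M}$. Give each of the two blocks a copy of $j$, and join the copies by $\log M$ equality links. This adds $O(n^{2/3}\log n)$ variables in all, and each block has $O(n^{2/3})$ variables.

Treat the other gates and the wires as in Theorem 1. Round the entries of the QFT blocks to $M$ fractional bits. They can be computed in polylogarithmic space from truncated series [20]. The result is a path sum with $N=\Theta(n)$.

This sum has $2^{O(n)}$ terms. Each is a product of $O(n)$ factors, and every subproduct has modulus at most $2^{O(n)}$. Truncation and rounding therefore change the amplitude by at most $2^{O(n)-M}$. Take $M\ge n^{c+1}$ and apply Lemma 1 with $\kappa=N$. ∎

All three benchmark families can thus be simulated in asymptotically less time than the state vector method and less memory than path summing.

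## 4 Conclusion

Amplitudes of general quantum circuits can be computed in memory sublinear in the number of gates. For deep circuits, the low-memory recursion can also be accelerated beyond what the new contraction algorithms give as a base case.

These gains are asymptotic, and we claim no benefit near 50 qubits. The time exponent in Theorem 1 is larger than that of [8] by a factor $(\log\log m)^2$, so its advance is in memory. It also counts non-branching gates, and the bounds of [1] remain better when $t$ greatly exceeds $n+h$. For the same reason, Corollary 3 does not cover the modular exponentiation in Shor's algorithm. Theorem 2 lowers the exponent by order $n\log\log n$, but leaves its leading term $n\log d$ unchanged.

The main open problem remains that of Aaronson and Chen [2]: whether polynomial-size circuits can be simulated in polynomial memory and time $2^{O(n)}$. A smaller step concerns (4), where degree $O(\gamma n)$ buys a saving of order $\gamma^2n$ bits at a cut. A decomposition of a layer with a substantially larger saving at the same degree would lower the base in Theorem 2 further.
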